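\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Alternating Regret in Constrained Games:\\ A Characterization via Cutting Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how much a player gains by taking turns in a constrained two-player game. We study alternating regret against an arbitrary opponent, for Lipschitz convex losses on any convex set in any norm. We prove that its minimax value after $K$ rounds equals the minimax regret of the \emph{realizable} problem, in which all losses share a minimizer, up to a factor $O(\log^3K)$ independent of the set and the dimension. Both values are determined by the number of cutting planes needed to search the set. On the $d$-dimensional Euclidean ball this gives $\tilde\Theta(\sqrt{\min\{K,d\}})$, where the previous bound was $O(\min\{\sqrt K,d\log K\})$. We also prove an $O(d)$ bound, free of $K$, for every set. For bilinear payoffs the regret is constant on the ball, but it is $\tilde\Theta(\min\{K^{1/3},\sqrt n\})$ on $n\times n$ density matrices. There, no algorithm improves on the exponent $1/3$ that Wibisono, Tao and Piliouras obtained for alternating mirror descent.
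\end{abstract}

\section{Introduction}

Regret minimization is the standard route from individual learning to equilibrium in games. When the players move simultaneously, a player facing an arbitrary opponent suffers regret of order at least $\sqrt K$ in $K$ rounds, whatever its strategy set. When two players take turns, each action of the opponent is met twice: once by surprise, and once after the player has responded to it. The resulting \emph{alternating regret} can be much smaller.

Bailey, Gidel and Piliouras~\cite{BGP20} showed that it is bounded for gradient descent in unconstrained bilinear games. Wibisono, Tao and Piliouras~\cite{WTP22} took up the constrained case and proved an $O(K^{1/3})$ bound for alternating mirror descent, using a modified energy function. They asked whether constant regret survives constraints, and what happens for general payoffs.

Two lines of work followed. The first bounds the \emph{sum} of the regrets when both players run the algorithm in a bilinear zero-sum game. The bound has been improved to $O(K^{1/5})$~\cite{KWW26}, to $O(\log K)$~\cite{NK26}, and to a constant for projected gradient steps in matrix games~\cite{NIKD26}. The second line bounds one player's regret against \emph{any} opponent, and therefore covers general-sum and nonsmooth games as well. Cevher et al.~\cite{CCK23} obtained $\tilde O(K^{1/3})$ for linear losses on the simplex and $O(\log K)$ on the ball. Hait et al.~\cite{HLLZ25} obtained $\tilde O(d^{2/3}K^{1/3})$ for convex losses in $\R^d$. The closest work to ours is by Tao and Zheng~\cite{TZ26} and Zhang~\cite{Z26}. They proved that the minimax value is $\Theta(\log d)$ for linear losses on the simplex, and $\Theta(d\log(1+K/d))$ for bounded convex losses on a worst-case set.

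These results leave open which property of the constraint set decides the benefit of alternation. For ordinary regret the corresponding question is answered by martingale type~\cite{SST11}. For alternating regret, the known bounds did not match even for Lipschitz losses on the Euclidean ball.

In this paper we answer the question for Lipschitz convex losses, for every convex set and every norm (Theorem~\ref{Thm:Main}). \emph{Up to a factor $O(\log^3K)$, alternation makes an arbitrary loss sequence exactly as easy as one whose losses all have the same minimizer.} The minimax value can be read off from the classical cutting-plane game on the set. One consequence is that regret essentially stops growing after $d$ rounds: at any horizon, it is at most the ordinary regret of $d$ rounds, up to logarithms. The characterization also holds in self-play, since two cooperating learners cannot beat it in general-sum convex games. We further prove a bound $O(d)$ with no dependence on $K$, which gives constant regret on every constraint set (Theorem~\ref{Thm:Const}).

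Linear losses, which arise in bilinear games, can be easier, and we determine their regret on several basic sets (Theorem~\ref{Thm:Lin}). The most surprising case is the set of $n\times n$ density matrices. It has the same ordinary regret $\Theta(\sqrt{K\log n})$ as the simplex, but its alternating regret grows like $K^{1/3}$ until it reaches $\Theta(\sqrt n)$. The simplex value is $\Theta(\log n)$.

Our analysis tool is a modified energy that is concave in each of two consecutive dual iterates. It extends to general geometries the idea of~\cite{TZ26} of penalizing the square of the last loss in an exponential potential. Separately concave potentials come from Burkholder's method, and were brought to online learning in~\cite{FRS17}. The main proof also adapts experts that guess the mistakes of a realizable learner~\cite{BPS09}, exponential weights at several scales~\cite{GG15}, and virtual examples fed to a learner~\cite{HLM21}; see also~\cite{DG22} for a multiscale realizable learner. The central difficulty is that a loss is charged at two different points, so it cannot be replaced by one linearization.

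\section{Preliminaries}

Fix a norm $\|\cdot\|$ on $\R^d$ with dual norm $\|\cdot\|_*$, and a compact convex set $\P\subset\R^d$ of diameter $D>0$. A \emph{loss} is a convex $1$-Lipschitz function on $\R^d$. A \emph{learner} is a deterministic rule that picks $p_0\in\P$ and, for $k=0,\dots,K-1$, sees a loss $f_k$ and then picks $p_{k+1}\in\P$. With the normalization of~\cite{WTP22}, its alternating regret is
\[
R_K(u)=\sum_{k=0}^{K-1}\Big(\frac{f_k(p_k)+f_k(p_{k+1})}2-f_k(u)\Big),\qquad R_K=\max_{u\in\P}R_K(u).
\]

\paragraph{Games.}
In a \emph{convex game} on $\P\times\Q$, the first player pays $F(p,q)$ and the second pays $G(p,q)$. Each payment is a loss as a function of that player's own action, and may depend arbitrarily on the other action. The first player picks $p_{k+1}$ after seeing $F(\cdot,q_k)$, and the second picks $q_{k+1}$ after seeing $G(p_{k+1},\cdot)$. We write $R_{1,K}$ and $R_{2,K}$ for their regrets on these two loss sequences.

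\paragraph{Minimax values.}
Each of the following is an infimum over learners of a supremum over loss sequences:
\begin{itemize}
\item $V_K$ is the minimax value of $R_K$, and $V_K^{\lin}\le V_K$ is its value for linear losses.
\item $W_K$ is the minimax ordinary regret $\max_{u\in\P}\sum_{k<K}(f_k(p_k)-f_k(u))$.
\item $M_K$ is the minimax ordinary regret over \emph{realizable} sequences, whose losses are nonnegative on $\P$ and vanish at a common point of $\P$.
\end{itemize}

\paragraph{Cutting game.}
Fix a margin $\alpha>0$. In round $i$ a \emph{searcher} names $c_i\in\P$, and a \emph{cutter} answers with a vector $z_i$ with $\|z_i\|_*\le1$. The cutter \emph{survives} $n$ rounds if some $u\in\P$ satisfies
\[
\ip{z_i}{c_i-u}\ge\alpha\qquad\text{for all }i\le n.
\]
Let $\cut(\alpha)$ be the largest $n$ such that some cutter survives $n$ rounds against every searcher. This is the complexity of cutting-plane methods on $\P$ in the sense of~\cite{NY83}, and it is finite by Lemma~\ref{Lem:Cut}. By backward induction, there is a searcher against which no cutter survives $\cut(\alpha)+1$ rounds. We define
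\[
\Gamma_K=\Gamma_K(\P)=\sup_{\alpha>0}\ \alpha\cdot\min\{K,\cut(\alpha)\}.
\]

\section{Algorithm: Extrapolated Alternating Mirror Descent}

Consider first linear losses $\ell_k$. Let $H$ be a convex \emph{energy function} on the dual space, such as the conjugate of a regularizer, with the step size absorbed into $H$. Mirror descent plays $\nabla H(x_k)$, where $x_{k+1}=x_k-\ell_k$. We keep the same dual iterates, starting from $x_{-1}=x_0=0$, but play
\begin{equation}\label{Eq:Alg}
p_k=\nu(x_{k-1},x_k),\qquad\text{where}\quad \nu(a,b)=3\nabla H\Big(\frac{a+b}2\Big)-2\nabla H(a).
\end{equation}
For quadratic $H$ this extrapolates by half a step. For convex losses we run~\eqref{Eq:Alg} on a simplex of experts, each recommending a point of $\P$, and play the weighted mean of the recommendations.

\subsection{Regret Analysis for Convex Losses}

Our main result is the following. Its proof is in Section~\ref{Sec:MainProof}.

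\begin{theorem}\label{Thm:Main}
There is an absolute constant $C$ such that for every dimension, every norm, every compact convex set $\P$ and every $K\ge1$,
\[
\Gamma_K\ \le\ M_K\ \le\ 2V_K\ \le\ C\,\Gamma_K\log^3(2K).
\]
\end{theorem}

If we allow a linear dependence on the dimension, then the horizon disappears altogether. The proof is in Section~\ref{Sec:ConstProof}.

\begin{theorem}\label{Thm:Const}
For every norm, every $\P\subset\R^d$ and every $K$, we have $V_K\le240\,dD$.
\end{theorem}

This is tight up to the constant on the cube, by Theorem~\ref{Thm:Lin}(b). It also shows that the $\log K$ lower bound of~\cite{TZ26,Z26} needs losses with unbounded Lipschitz constants.

Theorem~\ref{Thm:Main} turns bounds for cutting-plane methods into regret bounds. We derive the following examples in Section~\ref{Sec:CorProof}.

\begin{corollary}\label{Cor:Ex}
\begin{enumerate}
\item[(a)] For every $\P\subset\R^d$, we have $V_K=O(W_{\min\{K,d\}}\log^4(2K))$.
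\item[(b)] Let $2\le r\le\infty$ and use the $\ell_r$ norm. Then $V_K=O(\min\{K,d\}^{1-1/r}\log^4(2K))$ on every convex subset of the unit ball, and $V_K\ge\frac12\min\{K,d\}^{1-1/r}$ on the ball itself.
\item[(c)] On the ellipsoid $\{p:\sum_ii^2p_i^2\le1\}$ with the Euclidean norm, $V_K=O(\log^4(2K))$ in every dimension.
\end{enumerate}
\end{corollary}

\paragraph{Regret and equilibrium.}
Part (a) below is the standard conversion of~\cite{WTP22,HLLZ25}. Part (b) shows that cooperation does not improve the regret bound. The proof is in Section~\ref{Sec:GameProof}.

\begin{theorem}\label{Thm:Game}
\begin{enumerate}
\item[(a)] Suppose both players of a convex game use the learner of Theorem~\ref{Thm:Main}. Then the uniform distribution on the profiles $(p_k,q_k)$ and $(p_{k+1},q_k)$, $k<K$, is a coarse correlated equilibrium with error
\[
O\Big(\frac{(\Gamma_K(\P)+\Gamma_K(\Q))\log^3(2K)}K\Big).
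\]
If $G=-F$, the duality gap of its mean obeys the same bound.
\item[(b)] Let $\P=\Q$, with the same norm. For every pair of learners and every $\gamma<\Gamma_K$, there is a general-sum convex game in which $R_{1,K}+R_{2,K}\ge\gamma/2$.
\end{enumerate}
\end{theorem}

\subsection{Regret Analysis for Linear Losses}

For linear losses we apply~\eqref{Eq:Alg} directly on $\P$, with explicit energies. We prove the next theorem in Section~\ref{Sec:LinProof}.

\begin{theorem}\label{Thm:Lin}
\begin{enumerate}
\item[(a)] For every $\P\subset\R^d$, we have $V_K^{\lin}\le dD$.
\item[(b)] On the nonnegative part of the unit $\ell_r$ ball, $2\le r\le\infty$, with the $\ell_r$ norm, we have $V_K^{\lin}\ge\frac18\min\{\lfloor K/3\rfloor,d\}^{1-1/r}$.
\item[(c)] On the Euclidean unit ball, $V_K^{\lin}\le5$ in every dimension.
\item[(d)] On the set of $n\times n$ real positive semidefinite matrices of trace one, $n\ge2$, with the trace norm,
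\[
\tfrac1{16}\Big\lfloor\min\big\{(K/4)^{1/3},\sqrt{n-1}\big\}\Big\rfloor\le V_K^{\lin}\le\min\big\{\tfrac32K^{1/3}(\ln n)^{2/3},\,20\sqrt n\big\}.
\]
\end{enumerate}
\end{theorem}

By (b), Corollary~\ref{Cor:Ex}(b) is tight up to logarithms already for bilinear payoffs. Parts (b) and (c) together show how much constraints matter: in high dimension, intersecting the ball with an orthant raises the regret from a constant to order $\sqrt K$.

\section{Stable Energies and the Modified Energy}

Let $\L$ be a convex set of linear losses with $\L=-\L$. We call a twice continuously differentiable convex function $H$ \emph{stable} for $(\P,\L)$ if, for all $x$ and all $v\in\frac12\L$,
\begin{equation}\label{Eq:Stable}
\nabla^2H(x+v)\preceq\tfrac43\nabla^2H(x)\qquad\text{and}\qquad3\nabla H(x+v)-2\nabla H(x)\in\P.
\end{equation}
We define the \textbf{modified energy} of two dual points by
\[
\Phi(a,b)=3H\Big(\frac{a+b}2\Big)-H(a)-H(b).
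\]

\begin{lemma}\label{Lem:Energy}
Let $H$ be stable. If $a-b\in\L$ and $\ell\in\L$, then $\nu(a,b)\in\P$ and
\begin{equation}\label{Eq:Step}
\Phi(b,b-\ell)\le\Phi(a,b)-\tfrac12\ip{\nu(a,b)}{(a-b)+\ell}.
\end{equation}
Consequently, on losses in $\L$, algorithm~\eqref{Eq:Alg} has $R_K(u)\le H(0)+\sup_x\{\ip xu-H(x)\}$.
\end{lemma}

\begin{proof}
Feasibility is the second condition in~\eqref{Eq:Stable}. The Hessian of $\Phi$ in $a$ is $\frac34\nabla^2H(\frac{a+b}2)-\nabla^2H(a)$, so $\Phi(\cdot,b)$ is concave on $b+\L$ by the first condition. Its gradient at $a$ is $\frac12\nu(a,b)$. The tangent inequality at $a$, evaluated at $b-\ell$, gives~\eqref{Eq:Step} because $\Phi$ is symmetric.

Now put $\ell_{-1}=\ell_K=0$ and sum~\eqref{Eq:Step} over $k=0,\dots,K$. Since $\Phi(x,x)=H(x)$, we get $\sum_{k<K}\frac12\ip{\ell_k}{p_k+p_{k+1}}\le H(0)-H(x_K)$. Finally, $-\sum_{k<K}\ip{\ell_k}u=\ip{x_K}u$.
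\end{proof}

For example, $H(x)=4\ln\sum_ie^{x_i/4}$ is stable on the simplex for losses in $[-1,1]^d$. This recovers the $O(\log d)$ bound of~\cite{TZ26,Z26}.

\subsection{Multiscale Energy}

Let $\Omega$ be a finite set with a positive probability distribution $\pi$. An \emph{expert} is a tuple $\omega=(\omega^1,\dots,\omega^J)\in\Omega^J$, and $\omega^{<j}$ denotes its first $j-1$ entries. Put $\alpha_j=2^{-j}$, and choose rates
\[
0<\eta_1\le\dots\le\eta_J\qquad\text{with}\qquad\sum_{j=1}^J\eta_j\alpha_j\le\frac1{24}.
\]
Let $\L_J$ be the set of functions $\ell\colon\Omega^J\to\R$ such that, for every $1\le j\le J$,
\[
|\ell(\omega)-\ell(\tilde\omega)|\le12\alpha_j\qquad\text{whenever }\omega^{<j}=\tilde\omega^{<j}.
\]
This set is convex, symmetric, and closed under pointwise maximum.

For $x\colon\Omega^J\to\R$, set $H_J=x$ and define recursively
\begin{equation}\label{Eq:Nested}
H_{j-1}(\omega^{<j})=\frac1{\eta_j}\ln\E_{\omega^j\sim\pi}\exp\big(\eta_jH_j(\omega^{\le j})\big),\qquad H(x)=H_0.
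\end{equation}
Write $\Lambda(\omega)=\sum_j\eta_j^{-1}\ln(1/\pi(\omega^j))$. We prove the following in Section~\ref{Sec:NestedProof}.

\begin{lemma}\label{Lem:Nested}
\begin{enumerate}
\item[(a)] $H$ is stable for the simplex over $\Omega^J$ and the set $\L_J$. Moreover, $H(0)=0$ and $H(x)\ge x(\omega)-\Lambda(\omega)$ for every $\omega$.
\item[(b)] If $a-b\in\L_J$, then $\Phi(a,b)\ge\frac12(a+b)(\omega)-\Lambda(\omega)-3$ for every $\omega$.
\item[(c)] Let $w,w'\ge0$, and suppose that $a-b$, $(a-w)-(b-w')$ and $\frac12(w+w')$ belong to $\L_J$. Then
\[
\Phi(a-w,b-w')\le\Phi(a,b)-\tfrac1{15}\ip{\nu(a,b)}{w+w'}.
\]
\end{enumerate}
\end{lemma}

Part (c) is what makes Theorem~\ref{Thm:Main} possible. It says that charging extra loss to experts only helps the learner. Between two real rounds, the learner can therefore penalize inconsistent experts and raise its model of the last loss. Each such correction lowers $\Phi$ by a definite amount, so only polynomially many occur.

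\section{Discussion}

We have shown that the alternating regret of a constraint set is governed by its cutting-plane complexity. Our results concern the extrapolated method~\eqref{Eq:Alg} and learners built from it, rather than unmodified mirror descent. The learner of Theorem~\ref{Thm:Main} knows $K$, sees entire loss functions, and is not computationally efficient. We do not know the optimal power of $\log K$. It is also open to find a comparable description of $V_K^{\lin}$ for every set.

Against an arbitrary opponent, the equal weighting of the two half steps is essential. Suppose $f_k(p_{k+1})$ has weight $\theta<\frac12$ and $f_k(p_k)$ has weight $1-\theta$. On $\P=[-1,1]$, take a stationary Markov chain of slopes $\ell_k=\pm1$ with $\E[\ell_k\mid\ell_{k-1}]=-\frac\theta{1-\theta}\ell_{k-1}$. Every action but the last then has expected loss zero, while $\sum_k\ell_k$ is asymptotically normal with variance $(1-2\theta)K$. So the regret is $\Omega(\sqrt K)$. Round-robin play among three players contains the case $\theta=\frac13$. Faster rates in that setting must therefore use the behavior of the other players.

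\appendix

\section{Helper Lemmas}

\subsection{Properties of the Cutting Game}

\begin{lemma}\label{Lem:Cut}
We have $\cut(D/2)\ge1$, $\cut(\alpha)=0$ for $\alpha>D$, and $\cut(\alpha)\le3d\ln(D/\alpha)$ for $\alpha\le D$.
\end{lemma}

\begin{proof}
Every point of $\P$ is at distance at least $D/2$ from some point of $\P$, and at distance at most $D$ from all of them. This gives the first two claims.

For the third, work in the affine hull of $\P$. Let the searcher name the centroid of the set of $x\in\P$ with $\ip{z_i}{c_i-x}\ge0$ for all earlier rounds $i$. By Gr\"unbaum's inequality~\cite{Gru60}, a halfspace whose boundary passes through the centroid of a convex body contains at most a fraction $1-1/e$ of its volume. If $u$ witnesses survival for $n$ rounds, then the remaining set contains $u+\frac\alpha D(\P-u)$. Hence $(\alpha/D)^d\le(1-1/e)^n$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Nested}}\label{Sec:NestedProof}

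(a) The gradient of $H$ at $x$ is the probability distribution
\begin{equation}\label{Eq:Gibbs}
\mu_x(\omega)=\prod_{j=1}^J\pi(\omega^j)\exp\big(\eta_j(H_j-H_{j-1})\big).
\end{equation}
For a direction $w$, let $w_j=\E_{\mu_x}[w\mid\omega^{\le j}]$. Differentiating~\eqref{Eq:Nested} along $w$ gives $H_j'=w_j$ and
\[
H_{j-1}''=\E_{\mu_x}\big[H_j''+\eta_j(w_j-w_{j-1})^2\mid\omega^{<j}\big].
\]
Put $\eta_0=0$. By orthogonality of martingale differences,
\begin{equation}\label{Eq:Hess}
\nabla^2H(x)[w,w]=\sum_{j=1}^J\eta_j\E_{\mu_x}(w_j-w_{j-1})^2=\sum_{j=1}^J(\eta_j-\eta_{j-1})\min_g\E_{\mu_x}\big(w-g(\omega^{<j})\big)^2.
\end{equation}
In particular, $H$ is convex.

If $w\in\L_J$, then $|w_j-w_{j-1}|\le12\alpha_j$. The derivative of $\ln\mu_x(\omega)$ along $w$ is $\sum_j\eta_j(w_j-w_{j-1})$, which is at most $\frac12$ in absolute value. Thus
\begin{equation}\label{Eq:Ratio}
e^{-t/2}\mu_x\le\mu_{x+tw}\le e^{t/2}\mu_x\qquad(w\in\L_J,\ t\ge0).
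\end{equation}
Take $t=\frac12$ and note that $e^{1/4}<\frac43$. The first condition in~\eqref{Eq:Stable} follows because the last expression in~\eqref{Eq:Hess} is monotone and homogeneous in $\mu_x$. The second follows because $3\mu_{x+v}-2\mu_x$ is nonnegative with total mass one. Clearly $H(0)=0$. Keeping a single term of each expectation in~\eqref{Eq:Nested} gives the lower bound on $H$.

(b) Let $m=\frac12(a+b)$. The function $H$ is monotone and commutes with adding constants. So $H(a)\le H(m)+\frac12\max(a-b)$ and $H(b)\le H(m)-\frac12\min(a-b)$. The oscillation of $a-b$ is at most $12\alpha_1=6$, so $\Phi(a,b)\ge H(m)-3$. Now apply (a).

(c) Whenever $a-b\in\L_J$, inequality~\eqref{Eq:Ratio} shows that $\mu_a$ and $\mu_b$ lie between $\frac34\mu_m$ and $\frac43\mu_m$. Hence both partial gradients of $\Phi$ are at least $\frac16\mu_m$, and $\nu(a,b)\le\frac32\mu_m$.

Along the segment from $(a,b)$ to $(a-w,b-w')$, the difference of the arguments stays in $\L_J$. Their midpoint moves by an element of $\L_J$. So, by~\eqref{Eq:Ratio}, both partial gradients stay above $\frac16e^{-1/2}\cdot\frac23\nu(a,b)\ge\frac1{15}\nu(a,b)$. Integrating along the segment proves the claim. \qed

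\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:MainProof}

\subsection{Lower Bounds}

Let $n=\min\{K,\cut(\alpha)\}$, and run a cutter that survives $n$ rounds against the points $p_0,\dots,p_{n-1}$. If it answers $p_k$ with $z_k$, present the loss $f_k(x)=(\alpha+\ip{z_k}{x-p_k})_+$. Present zero losses afterwards. This sequence is realizable, and $f_k(p_k)=\alpha$ for $k<n$. Hence $M_K\ge\Gamma_K$.

On any realizable sequence we have $R_K\ge\frac12\sum_kf_k(p_k)$. Hence $2V_K\ge M_K$.

\subsection{Upper Bound}

\paragraph{Scales.}
By scaling, assume $D=1$. Put $M=2\Gamma_K$, so that $M\ge1$ by Lemma~\ref{Lem:Cut}. Every learner has $R_K\le K$, so we may assume $M<K/4$. In particular, $K\ge5$.

Let $J$ be the largest integer with $\alpha_J>M/K$, and put $\ve=\alpha_J$. Then
\[
2\le J<\log_2K,\qquad\frac1K<\ve\le\min\Big\{\frac{2M}K,\frac14\Big\}.
\]
For $j\le J$ we have $\alpha_jK>\Gamma_K$, so the definition of $\Gamma_K$ gives $\cut(\alpha_j)\le M/\alpha_j$. For each $1\le j\le J$, fix an optimal searcher for the margin $\alpha_j$, extended arbitrarily to all finite sequences of cuts. We use the multiscale energy with $\eta_j=1/(24J\alpha_j)$.

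\paragraph{Experts.}
The learner will issue a sequence of \emph{queries}, each an affine $1$-Lipschitz function. We allow up to $N=K^{10}$ queries and check below that this budget is never reached.

Let $\Omega=\{-K,\dots,K\}^N$. Under $\pi$ the letters of a word are independent. Each letter is $0$ with probability $1-1/N$, and takes each other value with probability $1/(2KN)$.

Each word $\omega^j$ of an expert runs its own copy of the searcher for the margin $\alpha_j$. Let $c_j(\omega)\in\P$ be the current point of that copy. When the $i$th query $h$ is issued, the word reads its $i$th letter $r$ and reports the value
\[
v_j=h(c_j(\omega))+r\alpha_j.
\]
If $r\ne0$, it then passes the cut $-\operatorname{sign}(r)\nabla h$ to its searcher.

Fix $p^\circ\in\P$ and put $v_0=\tilde v_0=h(p^\circ)$. For $j\ge1$, let $\tilde v_j$ be the point of $[\tilde v_{j-1}-3\alpha_j,\tilde v_{j-1}+3\alpha_j]$ nearest to $v_j$. We define the \emph{surrogate} $\ell_h(\omega)=\tilde v_J$, and say that $h$ \emph{clips} $\omega$ if $\tilde v_J\ne v_J$. Both notions depend on the earlier queries, and both make sense for any candidate $h$ for the next query.

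The value $\tilde v_{j-1}$ depends only on $\omega^{<j}$, and $|\tilde v_J-\tilde v_{j-1}|\le6\alpha_j$. Therefore
\begin{equation}\label{Eq:Sur}
\ell_h\in\L_J\qquad\text{and}\qquad|\ell_h(\omega)-h(c_J(\omega))|\le4,
\end{equation}
where $c_J(\omega)$ is the point held before the query.

\paragraph{Honest experts.}
Fix $u\in\P$ and any sequence of at most $N$ queries. Define $\omega_u$ letter by letter. For the query $h$, the letter of the $j$th word is $(h(u)-h(c_j))/\alpha_j$, rounded toward zero. This integer has absolute value at most $K$. Unread letters are set to $0$.

With these letters, $|v_j-h(u)|\le\alpha_j$ for all $0\le j\le J$. Hence $|v_j-v_{j-1}|\le3\alpha_j$, and so
\begin{equation}\label{Eq:Honest}
\omega_u\text{ is never clipped, and }\ell_h(\omega_u)\le h(u)+\ve\text{ for every query }h.
\end{equation}
Every nonzero letter passes a cut $z$ with $\ip z{c_j-u}\ge\alpha_j$. So the $j$th word has at most $M/\alpha_j$ nonzero letters, and
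\begin{equation}\label{Eq:Prior}
\Lambda(\omega_u)\le\sum_{j=1}^J24J\alpha_j\Big(\frac M{\alpha_j}\ln(2KN)+2\Big)\le288MJ^2\ln K+48J=:\bar\Lambda.
\end{equation}

\paragraph{The learner.}
The state is a pair $a,b\colon\Omega^J\to\R$, initially zero. The difference $\ell=a-b$ is the current model of the previous loss. Put $f_{-1}=0$. A \emph{tangent} of a loss at $p$ is an affine minorant that equals the loss at $p$; it is $1$-Lipschitz.

In round $k$, compute
\[
\nu=\nu(a,b)\qquad\text{and}\qquad p=\E_{\omega\sim\nu}\,c_J(\omega),
\]
and carry out the first applicable step below. Repeat this, recomputing $\nu$ and $p$, until the third step has been carried out.
\begin{enumerate}
\item \textbf{Penalize.} If some candidate query $h$ clips a set $B$ of experts with $\nu(B)>\ve$, issue $h$ and subtract $\ve\mathbf 1_B$ from both $a$ and $b$.
\item \textbf{Refine.} If $f_{k-1}(p)>\ip\nu\ell+9\ve$, issue a tangent $h$ of $f_{k-1}$ at $p$ and replace $b$ by $a-\max\{\ell,\ell_h\}$.
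\item \textbf{Play.} Play $p_k=p$ and observe $f_k$. Issue a tangent $h$ of $f_k$ at $p_k$, and replace $(a,b)$ by $(b,b-\ell_h)$.
\end{enumerate}
We call the first two steps \emph{corrections}. All three steps keep $a-b$ in $\L_J$, so $\nu$ is a probability distribution and $p\in\P$. For the analysis, we also complete round $K$ with $f_K=0$.

\paragraph{Change in the modified energy.}
The state depends only on letters already read. By~\eqref{Eq:Nested} and~\eqref{Eq:Gibbs}, the same holds for the density of $\nu$ with respect to the prior. So the next letter of $\omega^J$ is nonzero with $\nu$-probability exactly $1/N\le\ve$.

If that letter is zero and $\omega$ is not clipped, then $\ell_h(\omega)=h(c_J(\omega))$. Hence, whenever the first step does not apply, \eqref{Eq:Sur} gives
\begin{equation}\label{Eq:Valid}
\ip\nu{\ell_h}\ge h(p)-8\ve\qquad\text{for every candidate query }h.
\end{equation}
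This includes the tangent of the loss $f_k$, which has not yet been revealed.

We now bound the effect of each step.
\begin{itemize}
\item For \emph{Penalize}, apply Lemma~\ref{Lem:Nested}(c) with $w=w'=\ve\mathbf 1_B\in\L_J$. Then $\Phi$ drops by at least $2\ve^2/15$.
\item For \emph{Refine}, apply it with $w=0$ and $w'=\max\{\ell,\ell_h\}-\ell\in2\L_J$. By~\eqref{Eq:Valid}, we have $\ip\nu{w'}\ge\ip\nu{\ell_h-\ell}\ge\ve$. So $\Phi$ drops by at least $\ve/15\ge2\ve^2/15$.
\item For \emph{Play}, neither correction applies. So $\ip\nu\ell\ge f_{k-1}(p_k)-9\ve$ and $\ip\nu{\ell_h}\ge f_k(p_k)-8\ve$. By~\eqref{Eq:Step}, $\Phi$ drops by at least $\frac12(f_{k-1}+f_k)(p_k)-9\ve$, a quantity that may be negative.
\end{itemize}
Initially $\Phi=0$. After $k$ plays and $Q$ corrections, we therefore have
\begin{equation}\label{Eq:Up}
\Phi(a,b)\le-\frac12\sum_{i<k}(f_{i-1}+f_i)(p_i)+9k\ve-\frac{2\ve^2}{15}Q.
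\end{equation}

\paragraph{Comparison with the honest expert.}
By~\eqref{Eq:Honest}, the expert $\omega_u$ is never penalized. The model of $f_i$ is always a maximum of surrogates of tangents of $f_i$, so its value at $\omega_u$ is at most $f_i(u)+\ve$. After $k\ge1$ plays, $-a(\omega_u)$ is the sum of the final models of $f_0,\dots,f_{k-2}$ at $\omega_u$, and $a-b$ is the current model of $f_{k-1}$. Thus
\[
\tfrac12(a+b)(\omega_u)\ge-\frac12\sum_{i<k}(f_{i-1}+f_i)(u)-k\ve,
\]
and this also holds for $k=0$. Combining it with Lemma~\ref{Lem:Nested}(b), \eqref{Eq:Prior} and~\eqref{Eq:Up} gives
\begin{equation}\label{Eq:Master}
\frac12\sum_{i<k}\big[(f_{i-1}+f_i)(p_i)-(f_{i-1}+f_i)(u)\big]+\frac{2\ve^2}{15}Q\le\bar\Lambda+3+10k\ve.
\end{equation}
This holds at every moment at which the number $k+Q$ of issued queries is at most $N$.

\paragraph{Termination and regret.}
The first term of~\eqref{Eq:Master} is at least $-k$, and $k\le K+1$. We have $J^2\le2^J+1\le K$, $M<K/4$ and $\ln K\le K/3$, so $\bar\Lambda\le24K^3+48K$. Since $\ve>1/K$ and $K\ge5$, inequality~\eqref{Eq:Master} gives
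\[
Q\le\tfrac{15}2K^2\cdot27K^3<N-K-1.
\]
So the budget is never reached and every round terminates.

At $k=K+1$, the first term of~\eqref{Eq:Master} equals $R_K(u)$. Therefore, for every $u\in\P$,
\[
R_K(u)\le288MJ^2\ln K+48J+3+24M=O(\Gamma_K\log^3K).\qquad\qed
\]

\section{Details for Regret Calculations}

\subsection{Proof of Theorem~\ref{Thm:Const}}\label{Sec:ConstProof}

Assume $D=1$ and choose $J\ge1$ with $K\alpha_J\le1$. Let $\Omega=\{1,\dots,5^d\}$ with $\pi$ uniform, and let $\eta_j=2^{j/2}/60$. These rates satisfy $\sum_j\eta_j\alpha_j\le\frac1{24}$.

Fix $c_0\in\P$. Given $c_{j-1}$, consider the points of $\P$ within distance $\alpha_{j-1}$ of it. By a volume comparison, this set has an $\alpha_j$-net consisting of at most $5^d$ of its points. Let $\omega^j$ select a point $c_j$ of the net, repeating points if necessary. Then every $u\in\P$ is within $\alpha_J$ of some $c_J(\omega)$, and $f\circ c_J\in\L_J$ for every loss $f$.

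Run~\eqref{Eq:Alg} on the expert losses $f_k\circ c_J$, and play the mean of $c_J$ under the resulting weights. By Jensen's inequality and Lemmas~\ref{Lem:Energy} and~\ref{Lem:Nested}(a),
\[
R_K\le60\,d\ln5\sum_{j\ge1}2^{-j/2}+K\alpha_J\le240\,d.\qquad\qed
\]

\subsection{Proof of Corollary~\ref{Cor:Ex}}\label{Sec:CorProof}

(a) Margins $\alpha\le D/K$ contribute at most $D\le2W_1$ to $\Gamma_K$. For $\alpha>D/K$, Lemma~\ref{Lem:Cut} gives $n:=\min\{K,\cut(\alpha)\}\le\min\{K,3d\ln K\}$. The answers of a cutter, used as linear losses, show that $W_n\ge\alpha n$. The sequence $W_n$ is nondecreasing, and it is subadditive because a learner can restart. Hence $\Gamma_K=O(W_{\min\{K,d\}}\log(2K))$, and Theorem~\ref{Thm:Main} applies.

(b) The upper bound follows from (a) and the classical mirror descent bound $W_n=O(n^{1-1/r})$ for convex subsets of the $\ell_r$ ball~\cite{NY83,SST11}. For the lower bound, let $n=\min\{K,d\}$ and $\alpha=n^{-1/r}$. The cutter answers $z_i=\pm e_i$, with the sign chosen so that $\ip{z_i}{c_i}\ge0$. It survives $n$ rounds, as witnessed by $u=-\alpha\sum_iz_i$.

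(c) Keeping only the first $\lceil2/\alpha\rceil$ coordinates of $u$ moves it by at most $\alpha/2$ and keeps it in $\P$. So a searcher can work in that section with margin $\alpha/2$. Lemma~\ref{Lem:Cut} gives $\cut(\alpha)=O(\alpha^{-1}\ln(4/\alpha))$ for $\alpha\le2$, and hence $\Gamma_K=O(\log(2K))$. \qed

\subsection{Proof of Theorem~\ref{Thm:Game}}\label{Sec:GameProof}

(a) Under the stated distribution, the first player gains at most $R_{1,K}/K$ by deviating. The profiles in the second player's regret are the same ones, with $(p_0,q_0)$ replaced by $(p_K,q_K)$. So the second player gains at most $(R_{2,K}+\operatorname{diam}\Q)/K$, and $\operatorname{diam}\Q\le2\Gamma_K(\Q)$. If $G=-F$, Jensen's inequality bounds the duality gap of the mean by the sum of the two gains.

(b) Choose $\alpha$ so that $\alpha n\ge\gamma$, where $n=\min\{K,\cut(\alpha)\}$. Run one cutter on $p_0,\dots,p_{n-1}$, with answers $z_i$, and put
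\[
F_k(x)=\max_{0\le i\le\min\{k,n-1\}}\big(\alpha+\ip{z_i}{x-p_i}\big)_+.
\]
Define $G_k$ in the same way from a second cutter on $q_0,\dots,q_{n-1}$, and put $G_{-1}=0$.

We build the game as play proceeds. If $q$ first appears as $q_j$, set $F(\cdot,q)=F_j$. If $p$ first appears as $p_i$, set $G(p,\cdot)=G_{i-1}$. For actions that never appear, use the zero loss. Each function is determined by the time it must be revealed, and both players' loss sequences are realizable.

For $k<n$, let $i$ and $j$ be the first appearances of $p_{k+1}$ and $q_k$. If $i\le j$, then $F(p_{k+1},q_k)\ge\alpha$. If $i>j$, then $G(p_{k+1},q_k)\ge\alpha$. This profile has weight $\frac12$ in both regrets, and all other terms are nonnegative. So $R_{1,K}+R_{2,K}\ge\alpha n/2$. \qed

\subsection{Proof of Theorem~\ref{Thm:Lin}}\label{Sec:LinProof}

Let $\L$ be the dual unit ball and let $\sigma(x)=\max_{u\in\P}\ip xu$. By Lemma~\ref{Lem:Energy}, a stable energy $H\ge\sigma$ gives $V_K^{\lin}\le H(0)$. For the lower bounds we use random losses, padded with zeros. With $\ell_{-1}=\ell_K=0$, the expected loss of the action $p_k$ given the past is $\frac12\ip{\bar\ell_k}{p_k}$, where
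\[
\bar\ell_k=\ell_{k-1}+\E[\ell_k\mid\ell_0,\dots,\ell_{k-1}].
\]

\paragraph{(a) General sets.}
Let $H(x)=\E\,\sigma(x+\xi)$, where $\xi$ has density $\rho\propto e^{-\|\xi\|_*/2}$. This perturbation comes from differential privacy~\cite{HT10,AJL19}. Jensen's inequality gives $H\ge\sigma$. By symmetry of $\xi$, we have $H(0)\le\frac D2\E\|\xi\|_*=dD$.

Since $\nabla\sigma$ is bounded and $\nabla\rho$ is integrable, $H$ is twice continuously differentiable. We have $\nabla H=\nabla\sigma*\rho$ and $\nabla^2H=\nabla^2\sigma*\rho$, where $\nabla\sigma\in\P$ almost everywhere and $\nabla^2\sigma$ is a positive semidefinite matrix-valued measure. A shift by $v\in\frac12\L$ changes $\rho$ by a factor at most $e^{1/4}<\frac43$. This gives both conditions in~\eqref{Eq:Stable}.

\paragraph{(b) The orthant.}
Let $s=\min\{\lfloor K/3\rfloor,d\}$; we may assume $s\ge1$. Spend three rounds on each coordinate $i\le s$. The first loss is $\pm e_i/2$ with a fair sign. After $+e_i/2$ the second loss is $0$. After $-e_i/2$ it is $0$ or $e_i$ with equal probability. The third loss is $0$.

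Every $\bar\ell_k$ is coordinatewise nonnegative, so the learner's expected loss is nonnegative. Let $S$ be the number of coordinates with total loss $-\frac12$, so $\E S=s/4$. A comparator supported on these coordinates has loss $-\frac12S^{1-1/r}\le-\frac12Ss^{-1/r}$. Taking expectations proves the bound.

\paragraph{(c) The ball.}
Let $H(x)=(25+\|x\|^2)^{1/2}$, so $H\ge\sigma$ and $H(0)=5$. We have
\[
\nabla^2H(x)[w,w]=\frac1{H(x)}\min_{t\in\R}\big\|(w-tx,\,5t)\big\|^2.
\]
Replacing $x$ by $x+v$, with $\|v\|\le\frac12$, increases each of $1/H$ and the norm on the right by a factor at most $1.1$. Since $1.1^3<\frac43$, the first condition in~\eqref{Eq:Stable} holds.

For a unit vector $e$, put $s(x)=1-\ip e{\nabla H(x)}$. Then
\[
s\ge\frac{25}{2H^2},\qquad\|\nabla(Hs)\|=\|\nabla H-e\|\le\sqrt{2s}.
\]
So $\|\nabla\ln(Hs)\|\le\frac25$. Also $\|\nabla\ln H\|\le\frac15$, and hence $s(x)\le e^{3/10}s(x+v)\le\frac32s(x+v)$. This holds for every unit vector $e$, which is the second condition.

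\paragraph{(d) Density matrices: upper bounds.}
Here $\L$ is the unit ball of the operator norm. We use the conjugate of the square-root regularizer of~\cite{ALO15}:
\[
H(X)=\min_{\lambda>\lambda_{\max}(X)}\big\{\lambda+100\tr(\lambda I-X)^{-1}\big\}.
\]
Then $H\ge\lambda_{\max}=\sigma$ and $H(0)=20\sqrt n$. Let $B=\lambda I-X$ at the minimizer. Then $\nabla H(X)=100B^{-2}$ has trace one, so $B\succeq10I$. Differentiating the partial minimum twice gives
\[
\nabla^2H(X)[Y,Y]=200\min_{t\in\R}\tr\big(B^{-2}(Y-tI)B^{-1}(Y-tI)\big).
\]

Perturb $X$ by a matrix of operator norm at most $\frac12$. By Weyl's inequality, the minimizer $\lambda$ moves by at most $\frac12$, so the new matrix $B'$ has $\|B'-B\|_{\mathrm{op}}\le1$. Both matrices dominate $10I$. Hence $B\preceq1.1B'$ and $\|By\|\le1.1\|B'y\|$ for all $y$, and the same holds with $B$ and $B'$ exchanged. So the inverses of $B$ and $B'$ agree within a factor $1.1$ in the semidefinite order, and their inverse squares agree within $1.1^2$. The trace above is monotone in each of $B^{-2}$ and $B^{-1}$. Since $1.1^3<\frac43$ and $1.1^2<\frac32$, both conditions in~\eqref{Eq:Stable} follow.

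For the other upper bound we follow~\cite{WTP22}. Use plain mirror descent with $H(X)=\eta^{-1}\ln Z(X)$, where $Z(X)=\tr e^{\eta X}$. By Duhamel's formula and H\"older's inequality, the $j$th derivative of $Z$ along a direction in $\L$ is at most $\eta^jZ$ in absolute value. So the third derivative of $H$ is at most $6\eta^2$ in absolute value. The error bound for the trapezoid rule gives
\[
\tfrac12\ip{\ell_k}{p_k+p_{k+1}}\le H(x_k)-H(x_{k+1})+\eta^2/2.
\]
Thus $R_K\le\eta^{-1}\ln n+\eta^2K/2$. Take $\eta=(K^{-1}\ln n)^{1/3}$.

\paragraph{(d) Density matrices: lower bound.}
Let $s=\lfloor\min\{(K/4)^{1/3},\sqrt{n-1}\}\rfloor$; we may assume $s\ge1$. Put $m=2s$. Index rows and columns from $0$, write $E_{ij}$ for the matrix units, and put $T_i=E_{0i}+E_{i0}$. We run one phase for each $i=1,\dots,s^2$.

The first loss of phase $i$ is $gT_i$, where $g=\pm\frac14$ has a fair sign. With probability $\frac12$ the second loss is $0$ and the phase ends in \emph{success}. Otherwise the second loss is $-2gT_i$, and it is followed by the $m$ losses
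\[
-2g(-1)^j\Big(1-\frac jm\Big)T_i+\frac12E_{ii},\qquad j=1,\dots,m.
\]
All losses have operator norm at most $1$, and the total length is at most $s^2(m+2)\le K$.

Every phase ends with a positive semidefinite loss. So $\bar\ell_k\succeq0$, except in the last $m$ rounds of a failed phase. In those rounds $\bar\ell_k\succeq wT_i+\frac12E_{ii}$ with $|w|=1/(2m)$. A density matrix $p$ has $|p_{0i}|\le\sqrt{p_{ii}}$, so
\[
\ip{\bar\ell_k}p\ge-2|w|\sqrt{p_{ii}}+\tfrac12p_{ii}\ge-\frac1{2m^2}.
\]
A failed phase therefore contributes at least $-1/(4m)$. The learner's expected total loss is at least $-s^2/(8m)=-s/16$.

Let $S$ be the number of successes. Restrict the total loss matrix to the index $0$ and the successful indices. The restriction has entries $\pm\frac14$ off the diagonal in row and column $0$, and is zero elsewhere. Its least eigenvalue is $-\sqrt S/4\le-S/(4s)$. Since $\E S=s^2/2$, the best comparator has expected loss at most $-s/8$. Hence $\E R_K\ge s/16$. \qed

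\end{document}
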